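\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\eop}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\begin{document}
\title{On the cohomology algebras with finite coefficients of algebraic varieties and of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
When a smooth projective variety in characteristic $p$ lifts to characteristic zero, its \'etale cohomology algebra with coefficients prime to $p$ is that of a closed manifold. Varieties which do not lift have been known since Serre \cite{serre}, and Esnault, Srinivas and Stix \cite{ess} found an obstruction in the fundamental group. It was shown recently that the cohomology algebra can itself be an obstruction:

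\begin{theo}\label{thHZ} (Hu--Zhang \cite{hz}) There is a simply connected smooth projective variety over $\overline{\F}_p$ whose cohomology algebra with coefficients in $\Q_\ell$ is not obtained from a graded $\Q$-algebra by extension of scalars.
\end{theo}

The cohomology algebra had been used earlier to separate K\"ahler geometry from projective geometry:

\begin{theo}\label{thV} (Voisin \cite{voisin}) There are compact K\"ahler manifolds whose rational cohomology algebra is not that of a complex projective manifold.
\end{theo}

Simply connected examples are given in \cite{voisin} and \cite{oguiso}, and \cite{voisin} also contains a variant with complex coefficients, due to Deligne.

In these results the coefficients have characteristic zero. The arithmetic properties which lead to such obstructions are not preserved by reduction modulo a prime $\ell$: a number field may split completely, and a maximal order in a quaternion division algebra usually becomes a matrix algebra. Moreover, cohomology modulo $\ell$ has no Hodge decomposition, and because of torsion it does not in general determine the rational Betti numbers. This leaves the following problem.

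\vspace{0.5cm}

{\bf Question.} {\it Is the $\F_\ell$-cohomology algebra of a smooth projective variety in characteristic $p\neq\ell$ always that of a variety in characteristic zero? Is the $\F_\ell$-cohomology algebra of a compact K\"ahler manifold always that of a complex projective manifold?}

\vspace{0.5cm}

We answer both parts in the negative. In each case one example works for all primes $\ell$ at once, including $\ell=2$.

\begin{theo}\label{charp} For every prime $p$, there is a smooth projective rational variety $X$ over $\overline{\F}_p$ with the following property. For every prime $\ell\neq p$, the graded algebra $H^*(X,\F_\ell)$ is not isomorphic to $H^*(Y,\F_\ell)$ for any topological space $Y$ whose integral homology groups are finitely generated.
\end{theo}

In particular, this algebra is not that of a finite complex, nor that of any variety, even singular or open, over an algebraically closed field of characteristic zero.

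\begin{theo}\label{kahler} There is a simply connected compact K\"ahler manifold $X$ such that, for every field $F$, the graded algebra $H^*(X,F)$ is not isomorphic to $H^*(Y,F)$ for any complex projective manifold $Y$.
\end{theo}

The isomorphisms considered here are only required to respect the grading and the cup-product. Both theorems follow from a rigidity statement (Theorem \ref{rigid}). Given a ring $R$ of endomorphisms of a suitable abelian variety, or of a complex torus, we construct an $X$ whose cohomology algebra modulo $\ell$ forces any space $Y$ sharing it to have no $\ell$-torsion, and forces $R$ to act on a subquotient of $H_3(Y,\Q)$. The dimension of $X$ is large, and we have not tried to reduce it.

Several ideas are borrowed. Recording an endomorphism in a cohomology ring by blowing up subtori is Voisin's method \cite{voisin}, and the recognition of Hodge classes by algebraic conditions on the cup-product is Deligne's argument in section 3 of that paper. The contradiction in characteristic $p$ is Serre's classical remark that the endomorphisms of a supersingular elliptic curve cannot act on $\Q^2$. The translation of ring operations into incidences goes back to von Staudt; it is used in deformation theory in \cite{vakil}, and blow-ups of linear configurations give non-liftable varieties in \cite{az}. The new points are Propositions \ref{noder} and \ref{lift}, which allow us to pass from $\F_\ell$ to $\Q$.

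\section{Construction of the varieties\label{sec1}}
We treat two settings together. In the first, varieties are smooth and projective over an algebraically closed field, cohomology is \'etale, $\ell$ is any prime different from the characteristic, and Tate twists are trivialized. In the second, ``variety'' means compact K\"ahler manifold, cohomology is singular, and $\ell$ is any prime. Until the proof of Theorem \ref{kahler}, $F$ denotes an algebraically closed field of characteristic $\ell$, and we write $H^*(Z)=H^*(Z,\F_\ell)\otimes F$.

Let $B$ be an abelian variety, resp.\ a complex torus, of dimension $n\geq1$, and let $R\subset\End B$ be a subring containing $1$. We need a connected variety $M$ containing $B^3$ as a closed subvariety and satisfying:

\vspace{0.3cm}

(*) {\it $M$ is simply connected. For every $\ell$, we have $H^{odd}(M)=0$, the restriction $H^2(M)\rightarrow H^2(B^3)$ is onto, and $\dim H^2(M)$ is independent of $\ell$.}

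\begin{lemm}\label{ambient} Such an $M$ exists if $B$ is a complex torus. If $B$ is a supersingular elliptic curve over $\overline{\F}_p$, one can take for $M$ a product of projective spaces.
\end{lemm}
{\bf Proof.} In the second case, $\End B\otimes\Z_\ell$ is the full endomorphism ring of the Tate module \cite{deuring}. By the K\"unneth formula, $H^2(B^3)$ is therefore spanned by divisor classes. We choose very ample line bundles generating the N\'eron--Severi group of $B^3$, and take the product of the corresponding embeddings.

In the first case, let $\widetilde T$ be the blow-up of $T=B^3\times B$ at its $2$-torsion points, and let $M=\widetilde T/\pm1$ be the Kummer manifold. It is K\"ahler. By \cite{spanier} it is simply connected, and its integral homology is torsion free and concentrated in even degrees. If $b\in B$ and $2b\neq0$, then $B^3\times\{b\}$ embeds in $M$.

The group $H^2(B^3,\Z)$ is generated by the classes $c_1(f^*\cO_J(0))$, where $J$ is a fixed elliptic curve and $f:B^3\rightarrow J$ is a continuous homomorphism. The pull-back of $f^*\cO_J(0)$ to $\widetilde T$ is a topological line bundle to which the involution lifts. The involution acts by a sign along each exceptional divisor $D$, and it acts by $-1$ on $\cO(D)_{\mid D}$. After twisting by some of the $\cO(D)$, the bundle thus descends to $M$. Its restriction to $B^3\times\{b\}$ is unchanged, so $H^2(M,\Z)\rightarrow H^2(B^3,\Z)$ is onto.
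\eop

Fix a $\Z$-basis $r_1,\ldots,r_d$ of $R$. Let $\Phi\subset R$ be the finite set of elements whose coordinates have absolute value at most $h$, where $h$ is so large that $\Phi$ contains $1$ and all the $r_ar_b$. Denote by $(x,y,z)$ the coordinates on $B^3$. For $r,s,t\in\Phi$, we consider the {\it lines}
$$L_{r,t}=\{(x,rx,tx)\},\qquad L'_s=\{(0,y,sy)\},\qquad L''=\{(0,0,z)\},$$
which are isomorphic to $B$, and the {\it planes}
$$\Pi_{t,s}=\{z=tx+sy\},\qquad \Pi'_r=\{y=rx\},\qquad \Pi''=\{x=0\},$$
which are isomorphic to $B^2$. Let $(Z_i)_{i\in I}$ be the family made of these lines and planes, of $Z_\tau=B^3$, and of two copies $Z_o$, $Z_{o'}$ of the origin. We order $I$ by inclusion, with $o<o'$. A {\it chain} is a totally ordered subset $\sigma\subset I$. We put $Z_\sigma=\bigcap_{i\in\sigma}Z_i$, with $Z_\emptyset=M$.

Each $Z_i$ is a direct factor of $B^3$, and $H^*(Z_i)=\bigwedge H^1(Z_i)$. Hence the restriction maps
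\begin{equation}\label{onto}
H^1(B^3)\rightarrow H^1(Z_i),\qquad H^*(M)\rightarrow H^{even}(Z_i)
\end{equation}
are onto.

Next let $N=\dim M+3$, and consider the following bundles of lines over $\PP^N$:
$$G=\PP(\cO^{N}\oplus\cO(-1))\subset G^+=\PP(\cO^{N+1}\oplus\cO(-1)).$$
If $\xi$ is the hyperplane class of the base and $\eta$ is the first Chern class of the relative $\cO(1)$, then
\begin{equation}\label{cohG}
H^*(G)=F[\xi,\eta]/(\xi^{N+1},\,\eta^N(\eta-\xi)),
\end{equation}
and similarly for $G^+$, with $\eta^{N+1}$ in place of $\eta^N$. The divisor $G\subset G^+$ has class $\eta$. We fix two distinct points $q_0,q_1\in G$.

Let $\nu$ be the number of unordered pairs of incomparable elements of $I$, and put
$$\kappa=\dim H^2(M)+2+2\nu+|I|.$$
Choose integers $m_i>\kappa$ such that $|m_i-m_j|>\kappa$ for $i\neq j$, and let
$$P=G^+\times\prod_{i\in I}G^{m_i}\times\prod_{\{i,j\}\ {\rm incomparable}}G.$$
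The $m_i$ factors of $G^{m_i}$ will be called the {\it private factors} of $i$. We define $C_i\subset M\times P$ as the product of $Z_i$ with:

- the divisor $G$ in the factor $G^+$;

- the point $q_0$ in each private factor of $i$;

- a point in each factor indexed by a pair $\{i,j\}$, the point $q_0$ being assigned to one member of the pair and $q_1$ to the other;

- the whole of each remaining factor.

\vspace{0.2cm}

Thus $C_i\cap C_j=\emptyset$ when $i$ and $j$ are incomparable. For a non-empty chain $\sigma$, the intersection $C_\sigma=\bigcap_{i\in\sigma}C_i$ is the product of $Z_\sigma$ and of copies of $G$. We put $C_\emptyset=M\times P$.

Number the elements of $I$ in any way. Our variety $X$ is obtained from $M\times P$ by blowing up, one after the other, the strict transforms of the $C_i$. Let $E_i\subset X$ be the strict transform of the $i$-th exceptional divisor.

Locally, in the \'etale or analytic topology, this is a toric construction. Indeed, the indices of the $C_i$ passing through a given point form a chain, so that these $C_i$ are simultaneously coordinate subspaces. They correspond to faces $\gamma_i$ of an orthant, and the blow-ups are the star subdivisions at these faces. Because of the private factors, each $\gamma_i$ has at least $2N$ rays belonging to no other $\gamma_j$. So the face spanned by several $\gamma_i$ remains a cone of the fan as long as none of these $\gamma_i$ has been used as a center. We deduce the following facts.

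(i) All centers are smooth, the $E_i$ form a divisor with simple normal crossings, and $E_i$ is also the total transform of the $i$-th exceptional divisor.

(ii) Let $\sigma$ be a chain containing none of the first $k$ indices, and let $C_\sigma^k$ be the strict transform of $C_\sigma$ after $k$ blow-ups. If $\sigma\cup\{k\}$ is not a chain, then $C^k_\sigma=C^{k-1}_\sigma$. Otherwise $C^k_\sigma$ is the blow-up of $C_\sigma^{k-1}$ along the smooth subvariety $C^{k-1}_{\sigma\cup\{k\}}$, of codimension at least $2N$.

In particular $X$ is smooth, simply connected, and projective, resp.\ K\"ahler. It does not depend on $\ell$. The following is our main statement about it.

\begin{theo}\label{rigid} Let $Y$ be a topological space with finitely generated integral homology groups, such that $H^*(Y,F)\cong H^*(X)$ as graded $F$-algebras. Then $H^*(Y,\Z)$ has no $\ell$-torsion, and there exist a subquotient $W_1$ of $H^3(Y,\Q)^*$ of dimension $2n$ and a homomorphism of unital rings
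$$\rho:R\rightarrow\End_\Q W_1.$$
If $Y$ is a compact K\"ahler manifold, then $W_1$ is a subquotient Hodge structure, and $R$ acts by endomorphisms of Hodge structure.
\end{theo}

\section{Derivations and liftings of the cohomology algebra of $X$\label{sec2}}
Put $A=H^*(X)$, and let $e_i\in A^2$ be the class of $E_i$. For a chain $\sigma$, let $E_\sigma=\bigcap_{i\in\sigma}E_i$, with its inclusion $j_\sigma$ in $X$ and its projection $\pi_\sigma$ to $C_\sigma$. If $\alpha\in\mathbb{N}^I$ has support $\sigma$ and $y\in H^*(C_\sigma)$, we use the notation
$$e^\alpha y:=\prod_{i\in\sigma}e_i^{\alpha_i-1}\cdot j_{\sigma*}\pi_\sigma^*y\in A.$$
This is an ordinary product when $y$ is the restriction of a class on $M\times P$.

\begin{lemm}\label{structure} a) The classes $e^\alpha y$ span $A$, and
$$(e^\alpha y)(e^{\alpha'}y')=e^{\alpha+\alpha'}(yy').$$
Here $y$ and $y'$ are restricted to $C_{\sigma\cup\sigma'}$, and the product is $0$ if the union $\sigma\cup\sigma'$ of the supports is not a chain.

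b) In degrees $\leq2N$ we have
\begin{equation}\label{decomp}
A=\bigoplus_\alpha e^\alpha H^*(C_{{\rm supp}\,\alpha}),
\end{equation}
each map $y\mapsto e^\alpha y$ being injective. In these degrees, $H^*(C_\sigma)$ is the polynomial algebra over $H^*(Z_\sigma)$ on the classes $\xi,\eta$ of those factors of $P$ in which $C_\sigma$ is not a point.
\end{lemm}
{\bf Proof.} The product rule is the self-intersection formula for the strata of a divisor with normal crossings. By (ii) and the formula for the cohomology of a blow-up, if $\sigma\cup\{k\}$ is a chain, then
$$H^*(C^k_\sigma)=H^*(C_\sigma^{k-1})\oplus\bigoplus_{a=1}^{c-1}e_k^aH^*(C^{k-1}_{\sigma\cup\{k\}}),$$
where $c\geq 2N$ is the codimension of the center. We apply this repeatedly, starting with $\sigma=\emptyset$ and the last blow-up. The exceptional divisors meet transversally, so the Gysin maps commute with the pull-backs which occur, and the resulting classes are the $e^\alpha y$. We find that $A$ is the direct sum of the $e^\alpha H^*(C_{{\rm supp}\,\alpha})$ over a set of $\alpha$ which includes all those supported on a chain and having all $\alpha_i<2N$. This proves a) and (\ref{decomp}). The last assertion follows from (\ref{cohG}) and the K\"unneth formula.
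\eop

Let $U_i\subset A^2$ be the span of the $2m_i$ classes $\xi,\eta$ of the private factors of $i$, and let $U=\bigoplus U_i$. Then $U$ has codimension $\kappa$ in $A^2$. Let $A_i$ be the ideal spanned by the $e^\alpha y$ with $\alpha_i\geq1$. We have $U_iA_i=0$. By (\ref{decomp}) and (\ref{onto}),
\begin{equation}\label{low}
A_i^2=Fe_i,\qquad A_i^3=e_iH^1(Z_i),\qquad A_i^4=e_iA^2,\qquad A^3=\bigoplus_iA^3_i.
\end{equation}

\begin{lemm}\label{exact} The following holds for elements of degree $\leq 2N-2$.

a) If $0\neq u\in U_i$, multiplication by $u$ is injective on $A/A_i$. In particular the annihilator of $u$ is $A_i$. Multiplication by $e_i$ is injective on $A_i$.

b) Let $(u_a)$ be a basis of $U_i$, and let $(w_a)$ be elements of the same degree such that $u_aw_b=u_bw_a$ for all $a,b$. Then $w_a=u_ay+x_a$, with $y\in A$ and $x_a\in A_i$.

c) If $x\in A^2$ and $u\in U$ are non-zero and $xu=0$, then $x\in Fe_i$ and $u\in U_i$ for some $i$.
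\end{lemm}
{\bf Proof.} By Lemma \ref{structure}, the sum of the terms of (\ref{decomp}) with $\alpha_i=0$ is a complement to $A_i$, which agrees in degrees $\leq 2N$ with a free module over ${\rm Sym}\,U_i$. This gives the first part of a), and b) follows from the exactness of the Koszul complex. If $\alpha_i\geq1$, multiplication by $e_i$ does not change the support of $\alpha$, which gives the rest of a).

For c), the component of $xu$ of index $\alpha=0$ shows that $x=\sum\lambda_ie_i$. The other components give $\lambda_iu_{\mid C_i}=0$. As the kernel of $U\rightarrow H^2(C_i)$ is $U_i$, only one $\lambda_i$ is non-zero, and $u\in U_i$.
\eop

The next result is the reason for using $G$ rather than a projective space, and for taking two copies of the origin.

\begin{prop}\label{noder} Every $F$-linear graded derivation $\beta$ of degree $1$ of $A$ is zero.
\end{prop}
{\bf Proof.} For $x\in A^2$, write $\beta(x)=\sum_ie_ia_i(x)$, with $a_i(x)\in H^1(Z_i)$.

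To compute the $a_i(x)$ we shall restrict to the following subvariety. Fix $i$. Let $C\subset C_i$ be defined by setting, for each $j\neq i$, one private coordinate of $j$ equal to $q_1$. Since $m_j\geq2$, this can be done without touching any one prescribed factor of $P$. Then $C$ meets no $C_j$ with $j\neq i$, and its inverse image $E$ in $X$ is the projectivization of the normal bundle of $C_i$, restricted to $C$. Restriction to $E$ kills $A_j$ for $j\neq i$. Setting $e=e_{i\mid E}$, we have
$$H^*(E)=H^*(C)[e]/(f(e)),\qquad f(e)=\sum_k(-1)^kc_ke^{c-k},$$
where $c\geq2N$ is the codimension of $C_i$ and the $c_k$ are the Chern classes of its normal bundle. The tangent bundle of $Z_i$ being trivial, we can and do regard the $c_k$ as the classes on $M\times P$ given by
\begin{equation}\label{chern}
\sum_k c_k=c(T_M)(1+\eta_0),
\end{equation}
where $\eta_0$ is the class $\eta$ of the factor $G^+$.

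\vspace{0.2cm}

{\it Step 1: $\beta$ vanishes on $H^*(P)$.} Let $\xi,\eta$ be the classes of one factor of $P$, and fix $i$. If $C_i$ is a point in this factor, then $e_i\xi=e_i\eta=0$. Applying $\beta$ and restricting to $E$, where $\xi$ and $\eta$ vanish, we get $e^2a_i(\xi)=e^2a_i(\eta)=0$. Hence $a_i(\xi)=a_i(\eta)=0$.

Otherwise $C_i$ has $G$ as its component in this factor, and we choose $C$ with the same property. We apply $\beta$ to the relations $e_i\xi^{N+1}=0$ and $e_i\eta^N(\eta-\xi)=0$, restrict to $E$, and take the coefficient of $e^2$. This gives in $H^*(C)$
$$(N+1)\xi^Na_i(\xi)=0,\qquad\big((N+1)\eta^N-N\eta^{N-1}\xi\big)a_i(\eta)=\eta^Na_i(\xi).$$
The monomials of degree $N$ in $\xi,\eta$ are independent in $H^*(G)$, so
$$(N+1)a_i(\xi)=0,\qquad Na_i(\eta)=0,\qquad(N+1)a_i(\eta)=a_i(\xi).$$
In any characteristic, these equations imply $a_i(\xi)=a_i(\eta)=0$.

\vspace{0.2cm}

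By Step 1 and Lemma \ref{exact} a), $\beta$ sends the elements of $A_i$ of degree $\leq2N-3$ into $A_i$. In particular
$$\beta(e_i)=e_ib_i,\qquad b_i\in H^1(Z_i),$$
and $\beta(e_o)=\beta(e_{o'})=0$. The next two steps take place in degrees at most $2\dim M+5<2N$.

\vspace{0.2cm}

{\it Step 2: $\beta$ preserves $e_iH^*(Z_i)$.} We may assume that $Z_i$ is not a point. Let $v\in H^1(Z_i)$. As $\beta(e_iv)\in A_i^4$, we can write
$$\beta(e_iv)=e_iw+\sum_D\lambda_De_iD,\qquad w\in H^2(Z_i),\ \lambda_D\in F,$$
where $D$ runs over those classes $e_j,\xi,\eta$ for which $e_iD\neq0$. Now $e_o\cdot e_iv=0$, since $v$ vanishes on $Z_o$. Hence $e_o\beta(e_iv)=0$, that is $\sum\lambda_De_oe_iD=0$. The index $o$ is comparable to all the others, so the classes $e_oe_iD$ with $D\notin U_o$ are independent. Therefore $\lambda_D=0$ unless $D\in U_o$. The same holds with $o'$, and so all $\lambda_D$ vanish.

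We conclude by induction on the degree. Assume $\beta(e_iz)\in e_iH^*(Z_i)$ for some $z\in H^*(Z_i)$. Applying $\beta$ to
$$e_i\cdot(e_izv)=(e_iz)(e_iv),$$
we find that $e_i\beta(e_izv)\in e_i^2H^*(Z_i)$. Multiplication by $e_i$ is injective on $A_i$, so $\beta(e_izv)\in e_iH^*(Z_i)$.

\vspace{0.2cm}

{\it Step 3: $\beta$ vanishes on $H^*(M)$.} Let $m\in H^*(M)$ be homogeneous. As $\beta(m)$ has odd degree, its component of index $\alpha=0$ in (\ref{decomp}) is zero. Thus $e_i\beta(m)$ has components only in indices $\alpha$ with $\sum_j\alpha_j\geq2$. But Step 2 gives
$$e_i\beta(m)=\beta(e_im)-(e_ib_i)m\in e_iH^*(Z_i).$$
So $e_i\beta(m)=0$ for every $i$. A non-zero component of $\beta(m)$ with $\alpha_i\geq1$ would give a non-zero component of $e_i\beta(m)$. Hence $\beta(m)=0$.

\vspace{0.2cm}

{\it Step 4: $b_i=0$.} Fix $i$ and $C$. For each $j\neq i$, let $\xi_j$ be the class $\xi$ of a private factor of $j$ not used in the definition of $C$, and put $\theta=\prod_{j\neq i}\xi_j$. Let $X^\circ\subset X$ be the inverse image of the complement of $\bigcup_{j\neq i}C_j$. Over this complement only $C_i$ has been blown up, so the class $e_if(e_i)$ vanishes on $X^\circ$. On the other hand, $\xi_j$ is the class of a divisor of $M\times P$ disjoint from $C_j$, so $\theta$ comes from cohomology with support in a closed subset of $X$ contained in $X^\circ$. By excision,
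$$\theta\,e_if(e_i)=0\quad{\rm in}\ A.$$
By Steps 1 and 3, $\beta$ kills $\theta$ and the coefficients of $f$. Applying $\beta$ and restricting to $E$, where $f(e)=0$, we obtain
$$\theta\,e^2f'(e)\,b_i=0\quad{\rm in}\ H^*(E).$$
Let us compute modulo the ideal generated by $H^{\geq2}(Z_i)$. By (\ref{chern}), $f(e)$ becomes $e^{c}-\eta_0e^{c-1}$, and therefore
$$e^2f'(e)=ce^{c+1}-(c-1)\eta_0e^c=\eta_0^2e^{c-1}.$$
The coefficient of $e^{c-1}$ gives $\theta\eta_0^2b_i=0$. Now $C$ is the product of $Z_i$ and of copies of $G$, and $\theta\eta_0^2$ is non-zero on the product of these copies. Hence $b_i=0$.

\vspace{0.2cm}

By Lemma \ref{structure} a) and (\ref{onto}), the algebra $A^{even}$ is generated by $H^*(M\times P)$ and the $e_i$. So $\beta$ vanishes on $A^{even}$. Finally, let $x$ have odd degree, and let $y$ be any class such that $xy$ has degree $2\dim X-1$. Then $y$ has even degree, and $xy=0$ because $A^{2\dim X-1}$ is dual to $A^1=0$. Thus $\beta(x)y=0$, and $\beta(x)=0$ by Poincar\'e duality.
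\eop

\begin{coro}\label{torsion} If $Y$ is as in Theorem \ref{rigid}, then $H^*(Y,\Z)$ has no $\ell$-torsion.
\end{coro}
{\bf Proof.} The Bockstein spectral sequence \cite{browder} starts from $H^*(Y,\F_\ell)$. Its $k$-th differential is induced by $x\mapsto\ell^{-k}dx$ on integral cochains, and is a derivation of degree $1$ of the $k$-th page. By Proposition \ref{noder} and induction on $k$, all pages are equal to the first and all differentials vanish. The groups $H^*(Y,\Z)$ are finitely generated, and a summand $\Z/\ell^k$ would give a non-zero $k$-th differential.
\eop

Let $O$ be the ring of Witt vectors of $F$, let $K$ be its fraction field, and let $\overline K$ be an algebraic closure of $K$. By a {\it lifting} of $A$ we mean a graded commutative $O$-algebra $\cA$, free of finite rank, with an identification $\cA/\ell\cA=A$. For $x\in\cA^2\otimes\overline K$, we denote by $\delta(x)$ the dimension of the kernel of multiplication by $x$ on $\cA^2\otimes\overline K$.

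\begin{prop}\label{lift} In any lifting $\cA$ of $A$, the classes $e_i$ have lifts $\tilde e_i\in\cA^2$ with the following properties.

a) The non-zero $x\in\cA^2\otimes\overline K$ with $\delta(x)>\kappa$ are exactly the non-zero multiples of the $\tilde e_i$. The integers $\delta(\tilde e_i)$ are pairwise distinct.

b) The submodule
$$V=\{x\in\cA^3,\ yx=0\ \hbox{for all $y\in\cA^2$ such that}\ y\tilde e_\tau=0\}$$
is a direct summand of $\cA^3$, with reduction $e_\tau H^1(B^3)\cong H^1(B^3)$.

c) If $Z_i$ is a line or a plane, then $V_i=\{x\in V,\ \tilde e_ix=0\}$ is a direct summand of $V$, whose reduction is the kernel of $H^1(B^3)\rightarrow H^1(Z_i)$. If a line $Z_i$ is contained in a plane $Z_j$, then $V_j\subset V_i$.
\end{prop}

We first lift the relations $e_iU_i=0$. The argument is the usual one for the rigidity of a union of two linear spaces meeting in a point.

\begin{lemm}\label{relations} Let $(u_a)$ be a basis of $U_i$. There are lifts $\tilde e_i,\tilde u_a\in\cA^2$ of $e_i,u_a$ such that $\tilde e_i\tilde u_a=0$ for all $a$.
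\end{lemm}
{\bf Proof.} Suppose that we have lifts with $\tilde e_i\tilde u_a=\ell^kw_a$, where $k\geq1$ and $w_a\in\cA^4$. Since $\cA$ is torsion free, $\tilde u_aw_b=\tilde u_bw_a$. By Lemma \ref{exact} b) and (\ref{low}), there are $y,z_a\in\cA^2$ such that
$$w_a\equiv\tilde u_ay+\tilde e_iz_a\pmod\ell.$$
Replacing $\tilde e_i$ by $\tilde e_i-\ell^ky$ and $\tilde u_a$ by $\tilde u_a-\ell^kz_a$ makes all the products divisible by $\ell^{k+1}$. The process converges because $O$ is complete.
\eop

{\bf Proof of Proposition \ref{lift}.} We choose such lifts for every $i$, and denote by $\widetilde U_i$ the span of the $\tilde u_a$.

The rank of a map between free $O$-modules of finite rank is at least the rank of its reduction. Let us call the map {\it strict} if the two ranks are equal. In that case its image is a direct summand, and its kernel is a direct summand which reduces to the kernel of the reduction.

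a) The map $\tilde e_i:\cA^2\rightarrow\cA^4$ is strict. Indeed, its image is killed by $\widetilde U_i$, so it has rank at most $\dim A_i^4$ by Lemma \ref{exact} a), and this is the rank of the reduction by (\ref{low}). Hence $\cA^4/\tilde e_i\cA^2$ is free, with reduction $A^4/A_i^4$.

By Lemma \ref{exact} c), the annihilator of $e_i$ in $A^2$ meets $U$ along $U_i$. It follows that
$$2m_i\leq\delta(\tilde e_i)\leq2m_i+\kappa.$$
By the choice of the $m_i$, these integers are distinct and greater than $\kappa$.

Conversely, let $x\neq0$ satisfy $\delta(x)>\kappa$. It is defined over a finite extension of $K$, whose ring of integers $O'$ has residue field $F$. We extend scalars to $O'$, and scale $x$ so that it is integral with non-zero reduction $\bar x$. The kernel of $x$ on $\cA^2$ is a direct summand of rank $>\kappa$. So it contains an element $u$ whose reduction $\bar u$ is a non-zero element of $U$. By Lemma \ref{exact} c), we have $\bar x\in Fe_i$ and $\bar u\in U_i$ for some $i$.

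Let $\mathcal{S}$ be a complement to $O'\tilde e_i$ in $\cA^2$. After multiplying by a unit, $x=\tilde e_i+y$ with $y\in\mathcal{S}$. Then $uy=-u\tilde e_i$, so $y$ is in the kernel of
$$u:\mathcal{S}\rightarrow\cA^4/\tilde e_i\cA^2.$$
This is a map of free modules whose reduction is injective, by Lemma \ref{exact} a). Hence $y=0$.

b) Let $(\tilde u_a)$ be the chosen basis of $\widetilde U_\tau$. Consider the complex
$$\cA^3\rightarrow\bigoplus_a\cA^5\rightarrow\bigoplus_{a<b}\cA^7\oplus\bigoplus_a\cA^7,$$
where the maps are $x\mapsto(\tilde u_ax)$ and $(w_a)\mapsto(\tilde u_aw_b-\tilde u_bw_a,\ \tilde e_\tau w_a)$. Its reduction is exact in the middle. Indeed, by Lemma \ref{exact} b) a cycle has the form $w_a=u_ay+x_a$ with $x_a\in A_\tau$; then $e_\tau x_a=0$, and $x_a=0$ by Lemma \ref{exact} a). The ranks of the two reduced maps thus add up to the rank of the middle term, while the sum of the ranks of the two maps cannot exceed it. So both maps are strict. Consequently the annihilator $V'$ of $\widetilde U_\tau$ in $\cA^3$ is a direct summand with reduction $A^3_\tau=e_\tau H^1(B^3)$.

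Clearly $V\subset V'$. Conversely, if $x\in V'$ and $y\tilde e_\tau=0$ with $y\in\cA^2$, then $yx\in\cA^5$ is killed by $\widetilde U_\tau$ and by $\tilde e_\tau$. By Lemma \ref{exact} a), no non-zero element of $A^5$ is killed by $U_\tau$ and $e_\tau$, so the same is true in $\cA^5$. Hence $yx=0$, and $V=V'$.

c) The image of $\tilde e_i:V\rightarrow\cA^5$ is killed by $\widetilde U_\tau$ and $\widetilde U_i$. Its rank is therefore at most the dimension of
$$A^5_\tau\cap A^5_i=e_\tau e_iH^1(Z_i).$$
The reduced map identifies with the restriction $H^1(B^3)\rightarrow H^1(Z_i)$, which is onto. So the map is strict, which proves the first assertion.

Suppose now that the line $Z_i$ lies in the plane $Z_j$. The same argument applies to $\tilde e_i\tilde e_j:V\rightarrow\cA^7$, because
$$A^7_\tau\cap A^7_i\cap A^7_j=e_\tau e_ie_jH^1(Z_i).$$
The kernel of this map is thus a direct summand of the same rank as $V_i$. It contains $V_i$, so it is equal to $V_i$. As it also contains $V_j$, we get $V_j\subset V_i$.
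\eop

\section{Proofs of Theorems \ref{rigid}, \ref{charp} and \ref{kahler}\label{sec3}}
Let $Y$ be as in Theorem \ref{rigid}. By Corollary \ref{torsion}, the algebra $\cA=H^*(Y,\Z)\otimes O$ is a lifting of $A$, and we use the notation of Proposition \ref{lift}.

\begin{lemm}\label{rational} The subspaces $V\otimes K$ and $V_i\otimes K$ of $H^3(Y,K)$ are defined over $\Q$. If $Y$ is a compact K\"ahler manifold, the corresponding subspaces $V_\Q$ and $V_{i,\Q}$ of $H^3(Y,\Q)$ are sub-Hodge structures.
\end{lemm}
{\bf Proof.} The condition $\delta(x)=\delta(\tilde e_i)$ is a rank condition on the cup-product. It defines a locally closed subscheme of $\PP(H^2(Y,\Q))$, which has exactly one geometric point by Proposition \ref{lift} a). This point is therefore rational, that is $K\tilde e_i=K\epsilon_i$ for some $\epsilon_i\in H^2(Y,\Q)$.

If $Y$ is K\"ahler, we argue as Deligne does in \cite{voisin}, section 3. The group $\C^*$, acting by $z^a\bar z^b$ on $H^{a,b}(Y)$, acts by automorphisms of the graded algebra $H^*(Y,\C)$. It preserves the rank condition, hence the line $\C\epsilon_i$. Being real, $\epsilon_i$ is then of type $(1,1)$.

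The definitions of $V$ and $V_i$ involve only the cup-product and the lines spanned by the $\epsilon_i$, and both assertions follow.
\eop

{\bf Proof of Theorem \ref{rigid}.} Let $W=V_\Q^*$, of dimension $6n$. For a line or a plane $Z_i$, let $W(Z_i)\subset W$ be the annihilator of $V_{i,\Q}$. Proposition \ref{lift} c) gives:

- $W(Z_i)$ has dimension $2n$ for a line and $4n$ for a plane;

- $W(Z_i)\subset W(Z_j)$ whenever $Z_i\subset Z_j$;

- if some of the subspaces $H^1(Z_i)^*$ of $H^1(B^3)^*$ are in direct sum, so are the corresponding $W(Z_i)$.

The last point holds because $W(Z_i)\otimes K$ is spanned by a direct summand of $V^*$ with reduction $H^1(Z_i)^*$. It shows that
$$W=W_1\oplus W_2\oplus W_3,\qquad W_1=W(L_{0,0}),\quad W_2=W(L'_0),\quad W_3=W(L'').$$
We use coordinates $(x,y,z)$ for this decomposition. The space $W(\Pi'')$ contains $W_2$ and $W_3$, so it is their sum. Now $W(L_{r,t})$ is a complement to $W(\Pi'')$ in $W$, and $W(L'_s)$ is a complement to $W_3$ in $W(\Pi'')$. Hence these spaces are graphs of linear maps:
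$$W(L_{r,t})=\{(x,a_{r,t}x,c_{r,t}x)\},\qquad W(L'_s)=\{(0,y,b_sy)\}.$$
From $L_{r,t},L''\subset\Pi'_r$ and $L_{r,t},L'_0\subset\Pi_{t,0}$, we get by counting dimensions
$$W(\Pi'_r)=\{y=a_{r,t}x\},\qquad W(\Pi_{t,0})=\{z=c_{r,t}x\}.$$
So $a_{r,t}=a_r$ depends only on $r$, and $c_{r,t}=c_t$ depends only on $t$. By the definition of $W_1$, we have $a_0=0$ and $c_0=0$. In the same way, $L_{0,t},L'_s\subset\Pi_{t,s}$ gives
$$W(\Pi_{t,s})=\{z=c_tx+b_sy\}.$$
If $r,s,t$ and $t+sr$ belong to $\Phi$, then $L_{r,t+sr}\subset\Pi_{t,s}$, and therefore
\begin{equation}\label{staudt}
c_{t+sr}=c_t+b_sa_r.
\end{equation}
The maps $a_1$ and $b_1$ are bijective, since $W(L_{1,0})\cap W_1=0$ and $W(L'_1)\cap W_2=0$ by the third point above. By (\ref{staudt}), $c_r=b_1a_r=b_ra_1$ for $r\in\Phi$. We can thus define
$$\rho(r)=c_1^{-1}c_r=a_1^{-1}a_r=c_1^{-1}b_ra_1\in\End_\Q W_1.$$
Then $\rho(0)=0$, $\rho(1)=1$, and (\ref{staudt}) becomes
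$$\rho(t+sr)=\rho(t)+\rho(s)\rho(r).$$
Taking $s=1$ and $r=r_a$, we see that $\rho$ agrees on $\Phi$ with the additive map $R\rightarrow\End_\Q W_1$ which sends each $r_a$ to $\rho(r_a)$. Taking $t=0$, we get $\rho(r_ar_b)=\rho(r_a)\rho(r_b)$. So this additive map is a homomorphism of unital rings.

If $Y$ is K\"ahler, all the $W(Z_i)$ are sub-Hodge structures of $W$ by Lemma \ref{rational}. Hence the maps $a_r$, and with them the $\rho(r)$, are morphisms of Hodge structures.
\eop

{\bf Proof of Theorem \ref{charp}.} Let $B$ be a supersingular elliptic curve over $\overline{\F}_p$, let $R=\End B$, and let $M$ be the product of projective spaces given by Lemma \ref{ambient}. Then $M\times P$ is rational, and so is $X$. If $H^*(Y,\F_\ell)\cong H^*(X,\F_\ell)$, we extend scalars to $F$ and apply Theorem \ref{rigid}. We obtain a module over $R\otimes\Q$ of dimension $2$ over $\Q$. This is impossible, because $R\otimes\Q$ is a division algebra of dimension $4$ \cite{deuring}.
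\eop

{\bf Proof of Theorem \ref{kahler}.} We use one of the tori of \cite{voisin}. The polynomial $x^4-x+1$ has no real root. It is irreducible modulo $2$, and is the product of a linear factor and an irreducible cubic modulo $3$, so its Galois group is $\mathfrak{S}_4$. Put $R=\Z[x]/(x^4-x+1)$ and $L=R\otimes\Q$. An isomorphism of algebras $R\otimes\mathbb{R}\cong\C^2$ makes $B=(R\otimes\mathbb{R})/R$ a complex torus of dimension $2$ on which $R$ acts. Let $X$ be the simply connected compact K\"ahler manifold attached to $B$ and $R$ in section \ref{sec1}.

Suppose that $H^*(Y,F)\cong H^*(X,F)$ for some field $F$ and some complex projective manifold $Y$. If $F$ has characteristic zero, the isomorphism and its inverse are defined over a finitely generated subring of $F$, in which we may assume that the orders of the torsion subgroups of $H^*(Y,\Z)$ and $H^*(X,\Z)$ are invertible. Reducing modulo a maximal ideal, we get an isomorphism over a finite field. In all cases we may therefore assume that $F$ is algebraically closed of characteristic $\ell>0$.

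Theorem \ref{rigid} now provides a Hodge structure $W_1$ of dimension $4$ and weight $-3$ on which $L$ acts. It is polarizable, since $Y$ is projective. We conclude by the argument of \cite{voisin}. The space $W_1\otimes\C$ is the sum of four eigenlines, corresponding to the embeddings $\sigma_1,\ldots,\sigma_4$ of $L$, and each of them has a Hodge type $(p_a,-3-p_a)$. The group $L^*$ acts on $\bigwedge^2W_1\otimes\C$ through the six characters $\sigma_a\sigma_b$, $a<b$. These are distinct and are permuted transitively by the Galois group, so $\bigwedge^2W_1$ is irreducible over $\Q$.

The Hodge classes form an $L^*$-stable subspace of $\bigwedge^2W_1$. This subspace is non-zero, because the weight is odd and the inverse of a polarization is such a class. Hence every class in $\bigwedge^2W_1$ is a Hodge class, that is $p_a+p_b=-3$ for all $a\neq b$. This gives $2p_1=-3$, a contradiction.
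\eop

\end{document}
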